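\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\Fix{\operatorname{Fix}}
\def\Cat{\operatorname{Cat}}
\def\tr{\operatorname{tr}}
\def\LL{\operatorname{LL}}
\def\C{\mathbb C}
\def\ep{\varepsilon}
\def\ee{\mathbf e}
\def\ii{\mathrm i}
\def\mm{\mathfrak m}
\def\Vreg{V^{\mathrm{reg}}}

\begin{document}

\title[Cyclic sieving via a vector field]
{Cyclic sieving for generalised non-crossing partitions via a vector
field on the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two cyclic sieving phenomena for the
generalised non-crossing partitions of a well-generated complex
reflection group. They were conjectured by Armstrong and by Bessis and
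Reiner, and established case by case by Krattenthaler and M\"uller.
Using Bessis' description of the fibres of the Lyashko--Looijenga map,
we realise these partitions as the zeros of an explicit vector field on
the orbit space, and we show that all the zeros are simple. The same
argument yields the Fu\ss--Catalan formula and the positivity of its
$q$-analogue.
\end{abstract}

\maketitle

\section{Introduction}

Armstrong \cite{Arm} attached to each finite real reflection group $W$
and each positive integer $m$ a set $NC^m(W)$ of {\it generalised
non-crossing partitions}. As Bessis and Reiner \cite{BeRe} noted, the
definition makes sense for every well-generated complex reflection
group. For irreducible $W$, the size of $NC^m(W)$ is the
Fu\ss--Catalan number, a product over the degrees of $W$ with a natural
$q$-analogue $\Cat^m(W;q)$.

{\it Cyclic sieving}, introduced by Reiner, Stanton and White
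\cite{RSW}, relates such $q$-analogues to symmetry. Let $C=\langle
g\rangle$ be a cyclic group of order $N$ acting on a finite set $S$,
and let $S(q)$ be a polynomial with non-negative integer coefficients.
The triple $(S,S(q),C)$ {\it exhibits the cyclic sieving phenomenon} if
$g^p$ has exactly $S(e^{2\pi\ii p/N})$ fixed points for every $p$.

Two such phenomena for $NC^m(W)$ and $\Cat^m(W;q)$ were conjectured in
\cite[Conj.~5.4.7]{Arm} and \cite[Conj.~6.4 and 6.5]{BeRe}. For $m=1$,
the first was proved in \cite{BeRe}, and the second, for real groups,
in \cite{AST}. Krattenthaler and M\"uller \cite{KM} completed the proof
of both. They refer to separate work of Krattenthaler for the two
infinite families. For each of the 26 exceptional groups they reduce
the conjectures to finitely many enumeration problems, which are solved
by computer in \cite{KMdet}. A further case analysis shows that
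$\Cat^m(W;q)$ is a polynomial with non-negative coefficients; for an
approach to this through rational Cherednik algebras, see \cite{GoGr}.

Here we prove both phenomena, positivity included, for all irreducible
well-generated groups at once. The idea is as follows. The discriminant
of $W$ is the determinant of a matrix $U$ of polynomials on the orbit
space $W\backslash V\cong\C^n$. By a theorem of Bessis \cite{Bes}, the
elements of $NC^m(W)$ correspond to the points at which all eigenvalues
of $U$ are roots of a given polynomial $P$ with $m+1$ simple roots. We
show that {\it these points are the zeros of the last column of $P(U)$,
and that all these zeros are simple.} The entries of this column have
degrees $mh+d_1,\dots,mh+d_n$, and the coordinates have degrees
$d_1,\dots,d_n$, which accounts for the product $\Cat^m(W;q)$. The
choices $P(z)=z^{m+1}+z$ and $P(z)=z^{m+1}+1$ give the two phenomena.

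Apart from standard facts about invariants, the only result we quote is
Bessis' theorem (Theorem~\ref{thm:Bessis} below). It predates the
proof in \cite{KM}, and it involves neither cyclic actions nor
Fu\ss--Catalan numbers. We use no result of \cite{KM}, and we do not
assume the Fu\ss--Catalan formula. Our arguments involve no case
distinctions and no computer calculations. The classification does,
however, enter the known proofs of the quoted results for non-real
groups; see Remark~\ref{rem:Bessis}(3).

The closest earlier work is that of Douvropoulos \cite{DouCS}, who
derived cyclic sieving for the reduced reflection factorisations of a
Coxeter element from Bessis' theorem. Ripoll \cite{Rip} proposed using
that theorem to explain the Fu\ss--Catalan formula, and obtained in
this way the number of factorisations into $n-1$ factors. (For real
groups, a type-independent proof of the formula by recursions is given
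in \cite{DoJV}.) Describing rotations in terms of factorisations goes
back to \cite{Bes}. Deforming a homogeneous system of parameters into a
finite set with a cyclic action is the idea behind the parking spaces
of \cite{ARR,Rho}, where it is applied on $V$ instead of $W\backslash
V$. The matrix $U$ is due to Saito \cite{Sai} for real groups and to
Bessis \cite{Bes} in general. In the flat structures of \cite{Dub,KMS}
it is multiplication by the Euler field, so our vector fields are
polynomials in the Euler field, as considered in \cite{HeMa}; none of
that theory is needed here. What appears to be new is the use of their
zeros to count non-crossing partitions.

Section~\ref{sec:prel} fixes notation and states Bessis' theorem, and
Section~\ref{sec:siev1} states the first phenomenon. In
Section~\ref{sec:pol} we construct the vector fields and deduce the
positivity of $\Cat^m(W;q)$. Section~\ref{sec:aux} describes their
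zeros and the action of roots of unity on them. The first phenomenon is
proved in Section~\ref{sec:proof1}, and the second is stated and proved
in Section~\ref{sec:siev2}.

\section{Preliminaries}
\label{sec:prel}

Throughout, $W$ is a finite irreducible complex reflection group on
$V=\C^n$ which is {\it well-generated}, that is, generated by $n$
reflections. Its degrees are $d_1\le\dots\le d_n=h$. Its codegrees are
then $d_j^*=h-d_j$ (see \cite{LeTa} and \cite[Sec.~2]{Bes}). By Schur's
lemma only one codegree is $0$, so $d_j<h$ for $j<n$. We write $\ep$
for the identity of $W$, and $\ell_T(w)$ for the least number of
reflections with product $w$. The complement $\Vreg$ of the reflecting
hyperplanes is acted on freely by $W$.

Fix a {\it Coxeter element} $c$, that is, an element of order $h$ with
an eigenvector $v_0\in\Vreg$. For $m\ge1$, put
\begin{multline*}
NC^m(W)=\big\{(w_0;w_1,\dots,w_m)\in W^{m+1}:w_0w_1\cdots w_m=c,\\
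\ell_T(w_0)+\dots+\ell_T(w_m)=\ell_T(c)\big\}.
\end{multline*}
Since the action on $\Vreg$ is free, the eigenvalue of $v_0$ is a
primitive $h$-th root of unity. Applying a field automorphism of $\C$
to all matrix entries preserves reflections, regular eigenvectors and
degrees. We may therefore assume that $cv_0=e^{2\pi\ii/h}v_0$.

Basic invariants $f=(f_1,\dots,f_n)$ identify $W\backslash V$ with
$X=\C^n$, and $\C[V]^W$ with $R=\C[x_1,\dots,x_n]$, graded by $\deg
x_i=d_i$. Scalars act on $X$ by $\lambda\cdot
x=(\lambda^{d_1}x_1,\dots,\lambda^{d_n}x_n)$. Let $\ee$ be the last
standard basis vector of $X$. The {\it discriminant} $\Delta\in R$ is
the reduced equation of the image of the reflecting hyperplanes, and
$f:\Vreg\to\{\Delta\ne0\}$ is a Galois covering with group $W$. We use
two standard facts; see \cite[Ch.~6]{OrTe} and \cite[Secs.~1--2, in
particular Theorem~2.4]{Bes}.
\begin{enumerate}
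\item[(A)] The polynomial $\Delta$ is homogeneous of degree $nh$. For a
suitable choice of $f$, which we fix, we have
$\Delta=x_n^n+a_2x_n^{n-2}+\dots+a_n$ with
$a_i\in\C[x_1,\dots,x_{n-1}]$.
\item[(B)] The $W$-invariant polynomial vector fields on $V$ have an
$R$-basis $\xi_1,\dots,\xi_n$, where $\xi_j$ is homogeneous and raises
degrees by $d_j^*$. Each $\xi_j(\Delta)$ is divisible by $\Delta$, and
$\det(\xi_j(x_i))$ is a non-zero constant multiple of $\Delta$.
\end{enumerate}

The {\it spectrum} $\sigma(x)$ of a point $x\in X$ is the multiset of
the $n$ roots of the polynomial $z\mapsto\Delta(x-z\ee)$. Since
$\lambda\cdot(x-z\ee)=\lambda\cdot x-\lambda^hz\ee$, we have
\begin{equation}\label{eq:scale}
\sigma(\lambda\cdot x)=\lambda^h\sigma(x).
\end{equation}
Hence the open set $D$ of all $x$ whose spectrum lies in the disc
$|z|<2$ is contractible.

From $f_j(v_0)=f_j(cv_0)=e^{2\pi\ii d_j/h}f_j(v_0)$ we get
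$f_j(v_0)=0$ for $j<n$, so we may scale $v_0$ to have $f(v_0)=-2\ee$.
There is then a unique continuous map $v:D\times\mathbb R\to\Vreg$ with
$$
f(v(x,\alpha))=x-2e^{\ii\alpha}\ee\quad\text{and}\quad v(0,0)=v_0.
$$
For all real $\alpha$ and $\beta$, it satisfies
\begin{equation}\label{eq:lift}
v(e^{\ii\beta/h}\cdot x,\alpha+\beta)=e^{\ii\beta/h}v(x,\alpha),
\qquad v(x,\alpha+2\pi)=c\,v(x,\alpha).
\end{equation}
Indeed, in each equation both sides lift the same map. In the first
they agree for $\beta=0$. In the second they agree at $(0,0)$, because
$v(0,2\pi)=e^{2\pi\ii/h}v_0=cv_0$ by the first.

Let $x\in D$, and let $\gamma$ be a loop in $\C\setminus\sigma(x)$
based at $2$. Define $\rho_x(\gamma)\in W$ by the condition that the
lift of the loop $x-\gamma\ee$ starting at $v(x,0)$ ends at
$\rho_x(\gamma)v(x,0)$. If loops are composed from left to right, then
$\rho_x$ is a homomorphism. By \eqref{eq:lift}, it sends the positively
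oriented circle $|z|=2$ to $c$.

A {\it lasso} around a point follows a simple path towards that point,
goes once anticlockwise around it on a small circle, and returns along
the same path. Let $z_1,\dots,z_r$ be distinct points of the disc
$|z|<2$. A {\it distinguished system} for them consists of lassos
$\gamma_1,\dots,\gamma_r$ around $z_1,\dots,z_r$, based at $2$, which
up to homotopy in the punctured closed disc meet only at $2$ and have
the positively oriented boundary circle as product
$\gamma_1\cdots\gamma_r$.

\begin{theorem}[{Bessis \cite[Theorem~7.20]{Bes}}]\label{thm:Bessis}
Let $\gamma_1,\dots,\gamma_r$ be a distinguished system for
$z_1,\dots,z_r$, and let $n_1,\dots,n_r$ be positive integers with sum
$n$. Then
$$x\mapsto(\rho_x(\gamma_1),\dots,\rho_x(\gamma_r))$$
is a bijection from the set of $x\in X$ whose spectrum consists of the
$z_j$ with multiplicities $n_j$, onto the set of $(w_1,\dots,w_r)\in
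W^r$ with $w_1\cdots w_r=c$ and $\ell_T(w_j)=n_j$ for all $j$.
\end{theorem}

\begin{remark}\label{rem:Bessis}
(1) This is the {\it trivialisation theorem}; see also
\cite[Sec.~3.2]{Rip} and \cite[Secs.~3--4]{DouLL}, where some details
of its proof are filled in. The dictionary with these sources is as
follows. They write $x=(y,x_n)$ and consider the multiset $\LL(y)$ of
roots of $\Delta(y,\cdot)$, whose sum is zero. As
$\sigma(x)=x_n-\LL(y)$, prescribing $\sigma(x)$ amounts to prescribing
$x_n$ and $\LL(y)$. Our base points $x-2\ee$ lie to the left of all
these roots, hence in the contractible set which Bessis uses as a base
point. He works with one particular distinguished system. Any other
arises from it by Hurwitz moves
$(\gamma_j,\gamma_{j+1})\mapsto
(\gamma_j\gamma_{j+1}\gamma_j^{-1},\gamma_j)$ and their inverses.
These act bijectively on factorisations, and permute the lengths in the
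same way as they permute the points.

\smallskip
(2) The theorem remains true if some $n_j$ are zero, since then
$\rho_x(\gamma_j)=\ep$ and $\gamma_j$ can be omitted. Together with
\eqref{eq:scale}, it shows that only finitely many points have a given
spectrum. The case $r=1$, $z_1=0$ shows that $\ell_T(c)=n$, and that
the origin is the only point with spectrum $\{0,\dots,0\}$.

\smallskip
(3) Bessis' proof uses that the reduced reflection factorisations of
$c$ form a single Hurwitz orbit of size $n!\,h^n/|W|$. For non-real
groups this was checked case by case, as was the relation
$d_j^*=h-d_j$. For real groups, Theorem~\ref{thm:Bessis} now has a
proof free of the classification; see \cite[Sec.~1]{DouLL}.
\end{remark}

\section{Cyclic sieving I}
\label{sec:siev1}

With $[a]_q=(1-q^a)/(1-q)$, the {\it $q$-Fu\ss--Catalan number} of $W$
is
$$
\Cat^m(W;q)=\prod_{i=1}^n\frac{[mh+d_i]_q}{[d_i]_q}.
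$$
Define $\phi:NC^m(W)\to NC^m(W)$ by
\begin{multline}\label{eq:phi}
\phi(w_0;w_1,\dots,w_m)\\
=\big((cw_mc^{-1})w_0(cw_mc^{-1})^{-1};cw_mc^{-1},w_1,\dots,w_{m-1}\big).
\end{multline}
We shall see that $\phi^{mh}$ is the identity. Let $C_1$ be the cyclic
group of order $mh$, with its generator acting as $\phi$.

\begin{theorem}\label{thm:1}
Let $W$ be an irreducible well-generated complex reflection group, and
let $m\ge1$. Then $(NC^m(W),\Cat^m(W;q),C_1)$ exhibits the cyclic
sieving phenomenon.
\end{theorem}

\section{The $q$-Fu\ss--Catalan numbers}
\label{sec:pol}

In this section we exhibit $\Cat^m(W;q)$ as a Hilbert series. We write
$\nabla$ for the row vector of partial derivatives with respect to
$x_1,\dots,x_n$. The first lemma is essentially contained in
\cite[Theorem~2.4]{Bes}.

\begin{lemma}\label{lem:U}
There are an $n\times n$ matrix $U$ and a row vector $\omega$, with
entries in $R$, such that $U_{ij}$ is homogeneous of degree
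$h+d_i-d_j$, both $U-x_nI$ and $\omega$ are independent of $x_n$, and
$$
\det U=\Delta,\qquad (\nabla\Delta)\,U=\Delta\,\omega.
$$
\end{lemma}

\begin{proof}
Let $M_{ij}=\xi_j(x_i)$. This has degree $h+d_i-d_j<2h$, so
$M=M_0+x_nM_1$ with $M_0$ and $M_1$ independent of $x_n$. The
coefficient of $x_n^n$ in $\det M$ is $\det M_1$, which by (A) and (B)
is a non-zero constant. Hence $M_1^{-1}$ has entries in
$\C[x_1,\dots,x_{n-1}]$, and its $(i,j)$-entry, like that of $M_1$, is
homogeneous of degree $d_i-d_j$. By (B), we have
$(\nabla\Delta)M=\Delta\,\omega'$, where $\omega'_j$ has degree
$h-d_j<h$ and is therefore independent of $x_n$. Now take $U=MM_1^{-1}$
and $\omega=\omega'M_1^{-1}$.
\end{proof}

Since $U(x-z\ee)=U(x)-zI$, the spectrum $\sigma(x)$ is the multiset of
eigenvalues of $U(x)$. For a polynomial $P\in\C[z]$, we regard the
column
$$
\theta_P=P(U)\,\ee
$$
as a vector field on $X$. Thus $\theta_P(s)=(\nabla s)\,P(U)\,\ee$ for
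a function $s$. The next lemma is the key to the proof. It says that
the flow of $\theta_P$ moves each eigenvalue $u$ of $U$ with velocity
$P(u)$.

\begin{lemma}\label{lem:trace}
Let $x\in X$, and let $F$ be holomorphic on a (possibly disconnected)
neighbourhood of $\sigma(x)$. Then, near $x$,
\begin{equation}\label{eq:trace}
\theta_P\big(\tr F(U)\big)=\tr\big(F'(U)P(U)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\chi=\det(U-zI)$, so that $\chi(x,z)=\Delta(x-z\ee)$. Evaluate
$(\nabla\Delta)U=\Delta\omega$ at $x-z\ee$. As $\omega$ does not depend
on $x_n$, the result is
\begin{equation}\label{eq:res}
\frac{\nabla\chi}{\chi}=\omega\,(U-zI)^{-1}.
\end{equation}
Since $\partial U/\partial x_n=I$, the last component of
\eqref{eq:res} reads $\tr(U-zI)^{-1}=\omega(U-zI)^{-1}\ee$. Cauchy's
formula $G(U)=\frac1{2\pi\ii}\oint G(z)(zI-U)^{-1}dz$, taken over small
circles around the points of $\sigma(x)$, then gives
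\begin{equation}\label{eq:G}
\omega\,G(U)\,\ee=\tr G(U)
\end{equation}
for every $G$ holomorphic near $\sigma(x)$.

Next, $\tr F(U)=\frac1{2\pi\ii}\oint F(z)\,(\partial_z\chi/\chi)\,dz$.
We apply $\nabla$, use
$\nabla(\partial_z\chi/\chi)=\partial_z(\nabla\chi/\chi)$, and
integrate by parts. By \eqref{eq:res},
$$
\nabla\tr F(U)=-\frac1{2\pi\ii}\oint F'(z)\,\omega(U-zI)^{-1}dz
=\omega\,F'(U).
$$
Multiply by $P(U)\ee$ on the right and apply \eqref{eq:G} with $G=F'P$.
\end{proof}

\begin{corollary}\label{cor:zero}
If $\theta_P$ vanishes at $x$, then every element of $\sigma(x)$ is a
root of $P$.
\end{corollary}

\begin{proof}
Let $u\in\sigma(x)$ have multiplicity $n_u$. Take $F(z)=z$ near $u$,
and $F=0$ near the other eigenvalues. At $x$, equation \eqref{eq:trace}
reads $0=n_uP(u)$.
\end{proof}

We recall a standard property of graded polynomial rings (see
\cite[Sec.~3]{Sta}). Suppose that homogeneous polynomials of positive
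degree, as many as there are variables, have the origin as their only
common zero. Then they are algebraically independent, and the ring is a
free module over the subalgebra they generate. Any homogeneous elements
which form a basis of the quotient by these polynomials form a basis of
this module. Such polynomials are called a {\it homogeneous system of
parameters}.

\begin{theorem}\label{thm:pos}
The entries $A_1,\dots,A_n$ of $U^{m+1}\ee$ form a homogeneous system
of parameters of $R$, and $R/(A_1,\dots,A_n)$ has Hilbert series
$\Cat^m(W;q)$. In particular, $\Cat^m(W;q)$ is a polynomial with
non-negative integer coefficients.
\end{theorem}

\begin{proof}
The $(i,j)$-entry of $U^l$ is homogeneous of degree $lh+d_i-d_j$, so
$A_i$ has degree $mh+d_i$. By Corollary~\ref{cor:zero} with
$P=z^{m+1}$, a common zero of the $A_i$ has spectrum $\{0,\dots,0\}$.
By Remark~\ref{rem:Bessis}(2), it is the origin. Thus the quotient is
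finite-dimensional and $R$ is free over $\C[A_1,\dots,A_n]$, so the
Hilbert series of the quotient is
$\prod_i(1-q^{mh+d_i})/(1-q^{d_i})$.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

For $P\in\C[z]$, let
$$
Z_P=\{x\in X:\text{every element of $\sigma(x)$ is a root of $P$}\}.
$$
For $P\ne0$ this set is finite, by Remark~\ref{rem:Bessis}(2).
Proposition~\ref{prop:simple} shows that $\theta_P$ cuts it out without
multiplicities when $P$ has simple roots. Lemma~\ref{lem:count} then
counts the fixed points of roots of unity on $Z_P$, and
Lemma~\ref{lem:rot} translates their action into that of $\phi$. We
call a zero of a vector field {\it simple} if the Jacobian matrix of
the field is invertible there.

\begin{lemma}\label{lem:local}
Let $\theta$ be a holomorphic vector field near $x\in\C^n$. Suppose
that $x$ is an isolated common zero of holomorphic functions
$s_1,\dots,s_n$ with $\theta(s_j)=\mu_js_j$, where the $\mu_j$ are
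non-zero constants. Then $x$ is a simple zero of $\theta$.
\end{lemma}

\begin{proof}
Along the integral curve of $\theta$ through $x$ we have $\dot
s_j=\mu_js_j$, so all $s_j$ vanish on it. The curve is therefore
constant, and $\theta$ vanishes at $x$.

Let $\mathcal O$ be the ring of holomorphic germs at $x$, and $\mm$ its
maximal ideal. We must show that $\theta$ acts invertibly on
$\mm/\mm^2$. By the Nullstellensatz, $\mm^N\subseteq(s_1,\dots,s_n)$
for some $N\ge1$. The derivation $\theta$ acts on the
finite-dimensional algebra $\mathcal O/\mm^{N+1}$. Choose generalised
eigenvectors $y_1,\dots,y_n\in\mm/\mm^{N+1}$ which project to a basis
of $\mm/\mm^2$. The monomials of degree at most $N$ in the $y_i$ form a
basis of $\mathcal O/\mm^{N+1}$. By the Leibniz rule they are
generalised eigenvectors, and eigenvalues add under multiplication.

Suppose that some $y_i$, say $y_1$, has eigenvalue $0$. Then so do all
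of $1,y_1,\dots,y_1^N$. As $\mu_j\ne0$, none of these occurs in the
expansion of $s_j$. Thus, modulo $\mm^{N+1}$, every $s_j$ lies in the
ideal $(y_2,\dots,y_n)$, and hence so does $y_1^N$. This contradicts
the linear independence of the monomials.
\end{proof}

\begin{proposition}\label{prop:simple}
If $P$ has simple roots, then the zero set of $\theta_P$ is $Z_P$, and
every zero is simple.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:zero}, all zeros lie in $Z_P$. Conversely, let
$x\in Z_P$, and let $u\in\sigma(x)$ have multiplicity $n_u$. As $u$ is
a simple root of $P$, we can write $P'(u)/P(z)=1/(z-u)+H'(z)$ with $H$
holomorphic near $u$. Put $t_u(z)=(z-u)e^{H(z)}$ near $u$, and $t_u=0$
near the other eigenvalues. Then $Pt_u'=P'(u)\,t_u$. By
\eqref{eq:trace}, the $n$ functions
$$
s_{u,l}=\tr\big(t_u(U)^l\big),\qquad u\in\sigma(x),\quad 1\le l\le n_u,
$$
satisfy $\theta_P(s_{u,l})=lP'(u)\,s_{u,l}$, and $lP'(u)\ne0$.

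At a point $x'$ near $x$, the matrix $U(x')$ has $n_u$ eigenvalues near
$u$, and $s_{u,l}(x')$ is the $l$-th power sum of their images under
$t_u$. By Newton's identities, these power sums vanish for $1\le l\le
n_u$ if and only if all these eigenvalues equal $u$. So the common
zeros of the $s_{u,l}$ near $x$ are the points with spectrum
$\sigma(x)$. There are only finitely many of them, and
Lemma~\ref{lem:local} applies.
\end{proof}

\begin{lemma}\label{lem:count}
Let $k\in\{m,m+1\}$ and $P(z)=z^{m+1}+z^{m+1-k}$. If $\lambda^{kh}=1$,
then $x\mapsto\lambda\cdot x$ permutes $Z_P$ and has exactly
$\Cat^m(W;\lambda)$ fixed points in it.
\end{lemma}

\begin{proof}
Multiplication by $\lambda^h$ permutes the roots of $P$, so the first
claim follows from \eqref{eq:scale}. The entries of $\theta_P$ are
$A_i+B_i$, where $A_i$ is as in Theorem~\ref{thm:pos}, and $B_i$ is
zero or homogeneous of degree $\deg A_i-kh$. The roots of $P$ are
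simple. By Proposition~\ref{prop:simple}, the ideal generated by the
$A_i+B_i$ is therefore radical, and the quotient of $R$ by it is the
algebra of all functions on $Z_P$.

Let $\mathcal B$ be a set of monomials forming a basis of
$R/(A_1,\dots,A_n)$. Adjoin a variable $t$ of degree $1$. The
polynomials $A_1+t^{kh}B_1,\dots,A_n+t^{kh}B_n,t$ form a homogeneous
system of parameters of $R[t]$, with the same quotient
$R/(A_1,\dots,A_n)$. Hence $R[t]$ is free with basis $\mathcal B$ over
the polynomial algebra they generate. Specialising them to
$0,\dots,0,1$, we see that $\mathcal B$ is a basis of the functions on
$Z_P$.

Now compute the trace of the operator $b(x)\mapsto b(\lambda\cdot x)$
on these functions. In the basis of indicator functions of points, it
is the number of fixed points. In the basis $\mathcal B$, it is
$\sum_{b\in\mathcal B}\lambda^{\deg b}$, which equals
$\Cat^m(W;\lambda)$ by Theorem~\ref{thm:pos}.
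\end{proof}

\begin{lemma}\label{lem:rot}
Let $k\ge1$, $P(z)=z^{k+1}+z$, and $\lambda=e^{-2\pi\ii/kh}$. There is
a bijection $L:Z_P\to NC^k(W)$ with
$$L(\lambda\cdot x)=\phi(L(x)).$$
The zeroth component of $L(x)$ is $\ep$ if and only if
$0\notin\sigma(x)$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, put $\alpha_j=-(2j-1)\pi/k$ and
$z_j=e^{\ii\alpha_j}$. The roots of $P$ are $0$ and the points
$z_1,\dots,z_k$, which are numbered clockwise. Let $\delta_j$ be the
radial lasso from $2z_j$ around $z_j$, the small circles all having the
same radius. For $1\le j\le k$, let $\gamma_j$ follow the circle
$|z|=2$ clockwise from angle $0$ to angle $\alpha_j$, run through
$\delta_j$, and return along the same arc. Let $\gamma_0$ be the lasso
from $2$ around $0$ along the real axis.

If the arcs are pushed slightly into the disc, the shorter ones
further, then these lassos meet only at $2$. They leave $2$ in the
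anticlockwise order $\gamma_0,\gamma_1,\dots,\gamma_k$, so they form a
distinguished system. We apply Theorem~\ref{thm:Bessis} to all choices
of multiplicities, using Remark~\ref{rem:Bessis}(2). It shows that
$$
L(x)=\big(\rho_x(\gamma_0);\rho_x(\gamma_1),\dots,\rho_x(\gamma_k)\big)
$$
is a bijection from $Z_P$ to $NC^k(W)$, and that
$\ell_T(\rho_x(\gamma_0))$ is the multiplicity of $0$ in $\sigma(x)$.

For $j\in\mathbb Z$, define $g_j(x)\in W$ by the condition that the
lift of $x-\delta_j\ee$ starting at $v(x,\alpha_j)$ ends at
$g_j(x)v(x,\alpha_j)$. Then $g_j(x)=\rho_x(\gamma_j)$ for $1\le j\le
k$. Multiply this lift by the scalar $\lambda$. Since
$\lambda^h\delta_j=\delta_{j+1}$, we obtain a lift of $\lambda\cdot
x-\delta_{j+1}\ee$, and by \eqref{eq:lift} it starts at
$v(\lambda\cdot x,\alpha_{j+1})$. As scalars commute with $W$, it
follows that
$$g_{j+1}(\lambda\cdot x)=g_j(x).$$
Moreover, $\delta_0=\delta_k$ and $\alpha_0=\alpha_k+2\pi$, so that
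$v(x,\alpha_0)=c\,v(x,\alpha_k)$ by \eqref{eq:lift}. Hence
$$g_0(x)=c\,g_k(x)\,c^{-1}.$$
Consequently, if $L(x)=(w_0;w_1,\dots,w_k)$, then the last $k$
components of $L(\lambda\cdot x)$ are $cw_kc^{-1},w_1,\dots,w_{k-1}$.
They agree with those of $\phi(L(x))$. So do the zeroth components,
because both tuples have product $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof1}

By Theorem~\ref{thm:pos}, $\Cat^m(W;q)$ is a polynomial with
non-negative integer coefficients. Let $P(z)=z^{m+1}+z$.
Lemma~\ref{lem:rot} with $k=m$ identifies $NC^m(W)$ with $Z_P$, and
$\phi^{-p}$ with the action of $e^{2\pi\ii p/mh}$. In particular,
$\phi^{mh}$ is the identity. The maps $\phi^p$ and $\phi^{-p}$ have the
same fixed points, so Lemma~\ref{lem:count} with $k=m$ gives
$$
\big|\Fix_{NC^m(W)}(\phi^p)\big|=\Cat^m\big(W;e^{2\pi\ii p/mh}\big)
$$
for every $p$. \qed

\begin{remark}
(1) The case $p=0$ is the Fu\ss--Catalan formula
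$|NC^m(W)|=\prod_i(mh+d_i)/d_i$.

\smallskip
(2) As an illustration, let $W$ be dihedral of order $2h$, with
$h\ge3$. Here
$$
\Delta=x_2^2-x_1^h,\qquad
U=\begin{pmatrix}x_2&\frac2h\,x_1\\[2pt]
\frac h2\,x_1^{h-1}&x_2\end{pmatrix},\qquad\omega=(0,2).
$$
If $P$ has $m+1$ simple roots, then $\theta_P$ vanishes at $(0,a)$ for
each root $a$. For each pair $\{a,b\}$ of distinct roots, it also
vanishes at the $h$ points with $x_1^h=(a-b)^2/4$ and $x_2=(a+b)/2$.
This makes $(m+1)+h\binom{m+1}2=(m+1)(mh+2)/2$ zeros in all.
\end{remark}

\section{Cyclic sieving II}
\label{sec:siev2}

Define $\psi:NC^m(W)\to NC^m(W)$ by
$$
\psi(w_0;w_1,\dots,w_m)=(cw_mc^{-1};w_0,\dots,w_{m-1}).
$$
As $\psi^{m+1}$ is conjugation by $c$, the map $\psi^{(m+1)h}$ is the
identity. Let $C_2$ be the cyclic group of order $(m+1)h$, with its
generator acting as $\psi$.

\begin{theorem}\label{thm:2}
Let $W$ be an irreducible well-generated complex reflection group, and
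let $m\ge1$. Then $(NC^m(W),\Cat^m(W;q),C_2)$ exhibits the cyclic
sieving phenomenon.
\end{theorem}

\begin{proof}
The map $(w_0;w_1,\dots,w_m)\mapsto(\ep;w_0,w_1,\dots,w_m)$ identifies
$NC^m(W)$ with the set of elements of $NC^{m+1}(W)$ whose zeroth
component is $\ep$. By \eqref{eq:phi}, it turns $\psi$ into $\phi$; the
same observation is used in \cite[Sec.~9]{KM}. Lemma~\ref{lem:rot} with
$k=m+1$ therefore identifies $NC^m(W)$ with $Z_P$ for $P(z)=z^{m+1}+1$,
and $\psi^{-p}$ with the action of $e^{2\pi\ii p/(m+1)h}$. By
Lemma~\ref{lem:count} with $k=m+1$,
$$
\big|\Fix_{NC^m(W)}(\psi^p)\big|=\Cat^m\big(W;e^{2\pi\ii p/(m+1)h}\big)
$$
for every $p$. Together with Theorem~\ref{thm:pos}, this proves the
theorem.
\end{proof}

\end{document}
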